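\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Capa}{\operatorname{Cap}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Navier--Stokes equations without vertical viscosity]{The sharp Besov range for the Navier--Stokes equations without vertical viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study small critical data for the system
\[
\partial_tu+u\cdot\nabla u-(\partial_1^2+\partial_2^2)u+\nabla \pi=0,\qquad \dv u=0\quad\text{in }\R^3\times(0,\infty).
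\]
Chemin and Zhang proved global well-posedness for small data in the anisotropic Besov space $\BB_p^{-1+2/p,1/2}$ with $p=4$. For $p>4$, Zhang and Fang needed a stronger smallness condition. We show that $p=4$ is the exact threshold. For every $p>4$ there is norm inflation, and the Koch--Tataru bound on $\sqrt t\,\|u(t)\|_{L^\infty}$ fails. That bound also fails in the horizontal analogue of $BMO^{-1}$. On the positive side, we prove global regularity and the Koch--Tataru bound for $H^3$ data that are small in a critical space $\ZZ$ defined by a planar capacity. This space contains the Chemin--Zhang space. It also contains every field bounded by a multiple of $(x_1^2+x_2^2)^{-1/2}$, however that field varies in the vertical direction.
\end{abstract}

\maketitle

\section{Introduction}

In models of rotating and geophysical fluids, the vertical viscosity is much smaller than the horizontal one. The limiting case is the Cauchy problem
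\begin{equation}\label{ANS}
\begin{cases}
\partial_tu+u\cdot\nabla u-\Delta_hu+\nabla\pi=0,\quad \dv u=0&\text{in }\R^3\times(0,T),\\
u(\cdot,0)=u_0&\text{in }\R^3.
\end{cases}
\end{equation}
We write points as $(x,z)\in\R^2\times\R$ and the velocity as $u=(v,w)\in\R^2\times\R$. The operators $\nabla_h$, $\dv_h$ and $\Delta_h$ act in $x$ only. As for the Euler equations, a divergence free $u_0\in H^3(\R^3)$ gives a unique solution in $C([0,T^*);H^3)$, where $T^*\in(0,\infty]$ is the lifespan. The system is invariant under $u\mapsto\lambda u(\lambda^2t,\lambda x,\lambda z)$, and a norm on the data is called critical if this scaling preserves it up to constants.

With the full Laplacian in place of $\Delta_h$, the small data theory is classical. Cannone, Meyer and Planchon \cite{CMP} treated $\dot B^{-1+3/p}_{p,\infty}$ for $3<p<\infty$. Koch and Tataru \cite{KT} reached the endpoint $BMO^{-1}$, with the estimate
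\begin{equation}\label{KTest}
\sup_{t>0}\sqrt t\,\|u(t)\|_{L^\infty}\lesssim\|u_0\|_{BMO^{-1}}.
\end{equation}

These fixed point arguments do not apply to \eqref{ANS}, because nothing compensates for the derivative lost in $w\,\partial_zv$. Using energy estimates, Chemin, Desjardins, Gallagher and Grenier \cite{CDGG} obtained global solutions for small data in $L^2_xH^s_z$, $s>1/2$, and Iftimie \cite{If} proved uniqueness in that range. Paicu \cite{Pa} reached the critical space with half a vertical derivative in the Besov sense. See \cite[Chapter 6]{BCD} for an account, and \cite{FWW} for recent work on Sobolev thresholds.

The analogue of the Cannone--Meyer--Planchon scale is $\BB_p=\BB_p^{-1+2/p,1/2}$, $2\le p\le\infty$, with norm
\begin{align*}
\|f\|_{\BB_p}={}&\sum_{\ell\in\mathbb Z}2^{\ell/2}\Big(\sum_{k\ge\ell-1}2^{(-2+4/p)k}\|\dot\Delta^h_k\dot\Delta^z_\ell f\|^2_{L^p_xL^2_z}\Big)^{1/2}\\
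&+\sum_{\ell\in\mathbb Z}2^{\ell/2}\|\dot S^h_{\ell-1}\dot\Delta_\ell^zf\|_{L^2}.
\end{align*}
Here $\dot\Delta_k^h$ and $\dot\Delta_\ell^z$ are the Littlewood--Paley projections in $x$ and in $z$, and $\dot S^h_j=\sum_{k<j}\dot\Delta^h_k$. These spaces are critical and increase with $p$. Chemin and Zhang \cite{CZ} proved that small data in $\BB_4$ give global solutions that stay small in $\BB_4$. Zhang and Fang \cite{ZF} treated larger finite $p$, but under a smallness condition that is stronger than smallness of the norm. Nonlinear conditions allowing certain large data were found in \cite{PZ,LPZ}. These works leave the following question open.

\smallskip
\noindent{\bf Question.} Does the theorem of Chemin and Zhang hold in $\BB_p$ for $p>4$, as the isotropic theory suggests? Is there a Koch--Tataru theorem for \eqref{ANS}?
\smallskip

We show that the answer to the first part is no, for every $p>4$. As for the second, the analogue of \eqref{KTest} fails for the Carleson norm of Koch and Tataru, but it holds for a capacitary norm.

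For a function $f$ on $\R^3$ let $f^*(x)=\operatorname{ess\,sup}_z|f(x,z)|$. For a tempered distribution $b$ set
\[
B_b(t,x)=(e^{t\Delta_h}b)^*(x)+\sqrt t\,(\nabla e^{t\Delta_h}b)^*(x),\qquad
\nu_b(x)=\int_0^\infty B_b(t,x)^2\,\frac{dt}{\sqrt t}.
\]
The gradient is taken in all three variables, and $B_b=\infty$ if the distributions involved are not functions. For $\mu\ge0$ on $\R^2$ put
\[
\|\mu\|_{\CC}=\sup_{E}\frac{1}{\Capa(E)}\int_E\mu\,dx,
\]
where $\Capa$ is the capacity of $\dot H^{1/2}(\R^2)$ and $E$ runs over compact sets of positive capacity. Our space $\ZZ$ is given by the critical norm
\[
\|u_0\|_{\ZZ}=\inf_{u_0=a+b}\Big(\|a^*\|_{\CC}+\|\nu_b\|_{\CC}^{1/2}\Big).
\]
The fields $a$ and $b$ need not be divergence free. For comparison, a horizontal version of the $BMO^{-1}$ norm is
\[
\|f\|_{KT}=\sup_{x\in\R^2,\,r>0}\Big(r^{-2}\int_0^{r^2}\!\!\int_{|y-x|<r}B_f(t,y)^2\,dy\,dt\Big)^{1/2}.
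\]

\begin{theorem}\label{T1}
There is $\eta_0>0$ such that if $u_0\in H^3(\R^3)$ is divergence free and $\|u_0\|_{\ZZ}<\eta_0$, then $T^*=\infty$ and
\[
\sup_{t>0}\sqrt t\,\|u(t)\|_{L^\infty}\lesssim\|u_0\|_{\ZZ}.
\]
Moreover, $\|u_0\|_{\ZZ}\lesssim\|u_0\|_{\BB_p}$ for $2\le p\le4$.
\end{theorem}

\begin{theorem}\label{T2}
Let $4<p\le\infty$ and $\eta>0$. There is a divergence free $u_0\in\mathcal S(\R^3)$ with $\|u_0\|_{\BB_p}+\|u_0\|_{KT}\le\eta$ such that
\[
\sup_{0<t<T^*}\sqrt t\,\|u(t)\|_{L^\infty}\ge1/\eta,
\]
and $\|u(t_0)\|_{\BB_p}\ge1/\eta$ for some $t_0<\min(\eta,T^*)$.
\end{theorem}

Together with \cite{CZ}, this shows that \eqref{ANS} is well posed near zero for data in $\BB_p$ exactly when $p\le4$. The bound on $\sqrt t\,\|u(t)\|_{L^\infty}$ has the same range. Theorem \ref{T2} is an ill-posedness result, and we do not claim that its solutions blow up. Corollary \ref{sharp} below shows that, on the oscillating data used in its proof, no norm weaker than that of $\ZZ$ can serve in Theorem \ref{T1}.

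\begin{remark}
All the smallness conditions quoted above restrict the vertical variation of $u_0$. Theorem \ref{T1} does not. By Proposition \ref{emb} it applies whenever $u_0^*$ is small in $L^{2,\infty}(\R^2)$, for instance if $|u_0(x,z)|\le\eta/|x|$ with $\eta$ small. A concrete case is
\[
u_0=\eta\,\varphi(z)\,(\nabla_h^\perp\chi(x),0),
\]
with a fixed $\chi\in\mathcal S(\R^2)$ and any $\varphi\in C_c^\infty(\R)$ with $|\varphi|\le1$. Such data can be arbitrarily large in every $\BB_p$ and in every $L^q(\R^3)$, $q<\infty$.
\end{remark}

We prove Theorem \ref{T1} by dominating $u$ pointwise by a function of $(t,x)$ alone. Pointwise majorants governed by a capacity come from the work of Kalton and Verbitsky \cite{KV}; see Lemari\'e-Rieusset \cite{LR} for parabolic equations. The condition on $\nu_b$ is of the type that Diebou and Phuc \cite{DP} use to reach an endpoint Besov space for the semilinear heat equation.

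In those works the majorant controls a Picard iteration, which is not available here. Instead we subtract from $v$ a corrector that absorbs the pressure, in the manner of Zvonkin's transformation \cite{Zv}. We then apply the maximum principle, for which vertical transport is harmless. As for the primitive equations \cite{CLT}, it matters that $v$ is forced only by $\nabla_h\pi$. The main difficulty is that the gradient of the corrector is a singular integral of $u\otimes u$, so a pointwise bound on $u$ does not give a pointwise bound on it. Lemma \ref{key} uses the local energy identity to obtain a substitute in a mixed norm.

Theorem \ref{T2} rests on a transfer from high to low frequencies in the second iterate, as in Bourgain and Pavlovi\'c \cite{BP}. Here the transfer produces a wide shear layer, on which horizontal viscosity acts very slowly.

We write $A\lesssim A'$ if $A\le CA'$ with a harmless constant $C$, and $A\simeq A'$ if the reverse also holds.

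\section{Capacities, kernels and function spaces}

\subsection{Capacity and Poisson integrals}
For a compact $E\subset\R^2$ let
\[
\Capa(E)=\inf\{\|\varphi\|^2_{\dot H^{1/2}}:\varphi\in C_c^\infty(\R^2),\ \varphi\ge1\text{ on }E\}.
\]
A disc of radius $r$ has capacity $cr$, and $|E|^{1/2}\lesssim\Capa(E)$ because $\dot H^{1/2}\subset L^4$. We use the trace inequality of Maz'ya and Adams \cite[Theorem 7.2.1]{AH}:
\begin{equation}\label{trace}
\int_{\R^2}\varphi^2\mu\,dx\lesssim\|\mu\|_{\CC}\|\varphi\|_{\dot H^{1/2}}^2,\qquad\varphi\in C_c^\infty(\R^2).
\end{equation}

Let $G_t$ be the heat kernel of $\R^2$ and $P_r(x)=cr(r^2+|x|^2)^{-3/2}$ its Poisson kernel. Then $P_r*P_\rho=P_{r+\rho}$, and $P_r\simeq P_\rho$ if $r\simeq\rho$. Also
\[
G_t+\sqrt t\,|\nabla_hG_t|\lesssim P_{\sqrt t},\qquad P_r(x+y)\lesssim(1+|y|/r)^3P_r(x).
\]
The next lemma is a form of the testing condition of Kerman and Sawyer \cite{KS}.

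\begin{lemma}\label{poisson}
For $\mu\ge0$ and $r>0$ we have $rP_r*\mu\lesssim\|\mu\|_{\CC}$ and
\[
\int_0^rP_r*(P_\rho*\mu)^2\,d\rho\lesssim\|\mu\|_{\CC}\,P_r*\mu.
\]
\end{lemma}

\begin{proof}
The integral of $\mu$ over a disc of radius $2^kr$ is $\lesssim2^kr\|\mu\|_{\CC}$. Summing over dyadic annuli gives the first bound.

Let $J$ be a square of side $r$. By Plancherel's theorem, duality and \eqref{trace},
\[
\int_0^\infty\|P_\rho*(1_{3J}\mu)\|_{L^2}^2\,d\rho\simeq\|1_{3J}\mu\|^2_{\dot H^{-1/2}}\lesssim\|\mu\|_{\CC}\int_{3J}\mu\lesssim\|\mu\|_{\CC}\int_JP_r*\mu.
\]
On $J$ we have $P_\rho*(1_{\R^2\setminus3J}\,\mu)\lesssim P_r*\mu$ for $\rho<r$. With the first bound, this yields
\[
\int_0^r\!\!\int_J(P_\rho*\mu)^2\,dy\,d\rho\lesssim\|\mu\|_{\CC}\int_JP_r*\mu\,dy.
\]
The weight $y\mapsto P_r(x-y)$ is comparable to a constant on $J$. Insert it on both sides, sum over a tiling by such squares, and use $P_r*P_r\simeq P_r$.
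\end{proof}

\subsection{The space $\ZZ$}

\begin{proposition}\label{emb}
For $f\in H^3(\R^3)$ we have $\|f\|_{\ZZ}\lesssim\|f^*\|_{L^{2,\infty}(\R^2)}$, and $\|f\|_{\ZZ}\lesssim\|f\|_{\BB_p}$ for $2\le p\le4$.
\end{proposition}

\begin{proof}
Since $|E|^{1/2}\lesssim\Capa(E)$, we have $\|\mu\|_{\CC}\lesssim\|\mu\|_{L^{2,\infty}}$. This gives the first claim.

For the second, by Bernstein's inequality we may take $p=4$. Write $f=a+\sum_\ell b_\ell$, where
\[
a=\sum_\ell\dot S^h_{\ell-1}\dot\Delta^z_\ell f,\qquad b_\ell=\sum_{k\ge\ell-1}\dot\Delta_k^h\dot\Delta_\ell^zf.
\]
Bernstein's inequality in $z$ gives $\|a^*\|_{L^2}\lesssim\|f\|_{\BB_4}$. Put $c_{k\ell}=\|\dot\Delta_k^h\dot\Delta_\ell^zf\|_{L^4_xL^2_z}$. As $2^\ell\lesssim2^k$ in the sum defining $b_\ell$, we similarly get
\[
\|B_{b_\ell}(t)\|_{L^4}\lesssim2^{\ell/2}\sum_{k\ge\ell-1}e^{-c4^kt}c_{k\ell}.
\]
By Schur's test,
\[
\int_0^\infty\|B_{b_\ell}(t)\|^2_{L^4}\frac{dt}{\sqrt t}\lesssim2^\ell\!\!\sum_{k,k'\ge\ell-1}\!\!2^{-\max(k,k')}c_{k\ell}c_{k'\ell}\lesssim2^\ell\sum_{k\ge\ell-1}2^{-k}c_{k\ell}^2.
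\]
For $b=\sum_\ell b_\ell$, Minkowski's inequality now gives $\|\nu_b\|^{1/2}_{L^2}\lesssim\|f\|_{\BB_4}$.
\end{proof}

\begin{lemma}\label{Bpoint}
We have $B_b(t)^2\lesssim t^{-1/2}P_{\sqrt t}*\nu_b$.
\end{lemma}

\begin{proof}
For $t/4<s<t/2$, the semigroup property gives $B_b(t)\le2G_{t-s}*B_b(s)$. By Jensen's inequality, $B_b(t)^2\lesssim P_{\sqrt t}*B_b(s)^2$. Now average in $s$.
\end{proof}

\subsection{Kernels of the pressure}
We write $\RR$ for any of the operators
\[
\partial_i\partial_j(-\Delta)^{-1},\qquad i\in\{1,2\},\ j\in\{1,2,3\},
\]
on $\R^3$. Thus at least one of the two derivatives is horizontal.

\begin{lemma}\label{kernel}
For $n=1,2$, the kernel of $\nabla_h^ne^{\tau\Delta_h}\RR$ is bounded by $C(\sqrt\tau+|x|+|z|)^{-3-n}$. In particular,
\begin{equation}\label{k1}
(\nabla_he^{\tau\Delta_h}\RR f)^*\lesssim\tau^{-1/2}P_{\sqrt\tau}*f^*.
\end{equation}
If $N=2^k$, the kernel of $\dot\Delta_k^h\nabla_h^2e^{\tau\Delta_h}\RR$ is bounded by
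\begin{equation}\label{k2}
CN^5e^{-cN^2\tau}e^{-cN|z|}(1+N|x|)^{-3}.
\end{equation}
\end{lemma}

\begin{proof}
The Fourier transform in $x$ of the Newtonian kernel $\Gamma$ is $e^{-|\xi||z|}/(2|\xi|)$. Hence that of the kernel of $\RR$ is
\begin{equation}\label{symbol}
-\frac{\xi_i\xi_j}{2|\xi|}e^{-|\xi||z|}\quad(j\le2),\qquad-\frac{\mathrm i\,\xi_i}{2}\operatorname{sgn}(z)\,e^{-|\xi||z|}\quad(j=3).
\end{equation}
Integration by parts in $\xi$ gives \eqref{k2}.

For the first claim, scale to $\tau=1$. The kernel is bounded, by \eqref{symbol}. At a point with $\rho=|(x,z)|\ge1$, split $G_1=G'+G''$ with a smooth cutoff, where $G'$ is supported in $|y|\le\rho/2$ and $G''$ in $|y|\ge\rho/4$. For $G'$, placing all derivatives on $\Gamma$ gives $O(\rho^{-3-n})$. By \eqref{symbol}, the contribution of $G''$ is $\lesssim\int|\xi|^{n+1}|\widehat{G''}|\,d\xi$, which decays faster than any power of $\rho$. Integrating the kernel bound in $z$ gives \eqref{k1}.
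\end{proof}

\section{Anisotropic Navier--Stokes equations with capacitary initial data}

We begin with a standard continuation criterion. Here $H^\infty=\bigcap_mH^m(\R^3)$.

\begin{lemma}\label{cont}
A solution with values in $H^\infty$ satisfies, for each integer $m\ge0$,
\[
\frac d{dt}\|u\|_{H^m}^2\le C_m\|u\|_{L^\infty}^2\|u\|^2_{H^m}.
\]
In particular, if $u_0\in H^\infty$ and $T^*<\infty$, then $\|u(t)\|_{L^\infty}$ is unbounded as $t\to T^*$.
\end{lemma}

\begin{proof}
The nonlinear terms in the $H^m$ energy identity are
\[
\int(\partial^\beta u\cdot\nabla)\partial^{\gamma-\beta}u\cdot\partial^\gamma u,\qquad0\ne\beta\le\gamma,\quad|\gamma|\le m.
\]
Since $\partial_zw=-\dv_hv$, each is a sum of trilinear integrals with one horizontal derivative and at most $2m$ other derivatives.

Use an inhomogeneous Littlewood--Paley decomposition in $\R^3$. Each integral is a sum over $j\ge0$ of terms in which two factors have frequency about $2^j$ and the third has frequency $\lesssim2^j$. Integrate by parts so that the horizontal derivative falls on one of the first two factors. Estimating these two in $L^2$ and the third in $L^\infty$, and summing in $j$, we obtain the bound $C_m\|u\|_{L^\infty}\|u\|_{H^m}\|\nabla_hu\|_{H^m}$. The last factor is absorbed by the dissipation.
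\end{proof}

Until the end of Proposition \ref{apriori} we work in the following setting. The datum $u_0=a+b\in H^\infty$ is divergence free, and $a,b$ are bounded together with all their derivatives. We are given $\varepsilon,\delta>0$ and $\mu\ge0$ such that
\begin{equation}\label{hyp}
\|\mu\|_{\CC}\le\varepsilon,\qquad a^*\le\mu+\delta,\qquad\nu_b\le\varepsilon\mu.
\end{equation}
Our majorant is
\[
W=B_b+Q,\qquad\text{where }Q(t)=\delta+P_{\sqrt t}*\mu.
\]
The properties of the Poisson kernel give
\begin{gather}
Q(s,y)\lesssim(1+|x-y|/\sqrt t)^3\,Q(t,x)\qquad\text{for }t/16\le s\le t,\label{harnack}\\
(e^{t\Delta_h}u_0)^*+\sqrt t\,(\nabla_he^{t\Delta_h}u_0)^*\lesssim W(t).\label{linear}
\end{gather}

\begin{lemma}
For $0<t\le\varepsilon^2/\delta^2$,
\begin{gather}
W(t)^2\lesssim\frac{\varepsilon Q(t)}{\sqrt t}\lesssim\frac{\varepsilon^2}{t},\label{W1}\\
\int_0^tP_{\sqrt t}*W(s)^2\,\frac{ds}{\sqrt s}\lesssim\varepsilon Q(t),\label{W2}\\
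\int_0^tP_{\sqrt{t-s}}*W(s)^2\,\frac{ds}{\sqrt{s(t-s)}}\lesssim\frac{\varepsilon Q(t)}{\sqrt t}.\label{W3}
\end{gather}
\end{lemma}

\begin{proof}
Lemma \ref{poisson} and $\delta\sqrt t\le\varepsilon$ give $\sqrt t\,Q\lesssim\varepsilon$. Together with Lemma \ref{Bpoint} and \eqref{hyp}, this proves \eqref{W1}.

In \eqref{W2}, the contribution of $B_b^2$ is at most $P_{\sqrt t}*\nu_b\le\varepsilon Q$, and that of $\delta^2$ is at most $2\varepsilon\delta$. The contribution of $(P_{\sqrt s}*\mu)^2$ is controlled by Lemma \ref{poisson}.

The part $s<t/2$ of \eqref{W3} follows from \eqref{W2}. For $s>t/2$ use \eqref{W1} and $P_{\sqrt{t-s}}*Q(s)\simeq Q(t)$.
\end{proof}

We now fix $T<T^*$ with $T\le\varepsilon^2/\delta^2$, and assume that
\begin{equation}\label{boot}
u^*\le KW\quad\text{on }(0,T]\times\R^2,\qquad\text{where }K\ge1,\quad K^2\varepsilon\le c_0.
\end{equation}
Here $c_0\le1$ is a small absolute constant. In Lemmas \ref{key}--\ref{improve} we have $0<t\le T$, and all implicit constants are absolute. In particular, they do not depend on $K$.

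We first record the structure of the pressure. From $-\Delta\pi=\dv\dv(u\otimes u)$ and $\partial_z^2=\Delta-\Delta_h$ we get
\begin{equation}\label{p1}
\pi+w^2=(-\Delta)^{-1}\big[\dv_h\dv_h(v\otimes v)-\Delta_h(w^2)+2\partial_z\dv_h(wv)\big].
\end{equation}
The right side is a linear combination of terms $\RR(u^iu^j)$. Its vertical derivative is $\Pi-2\dv_h(wv)$, where
\[
\Pi=(-\Delta)^{-1}\big[\partial_z\dv_h\dv_h(v\otimes v)-\partial_z\Delta_h(w^2)-2\Delta_h\dv_h(wv)\big]
\]
is a linear combination of components of $\nabla_h\RR(u^iu^j)$. Using $\dv u=0$, we conclude that
\begin{equation}\label{p2}
\partial_z\pi=\Pi-2v\cdot\nabla_hw,\qquad(\partial_t-\Delta_h)w=\dv_h(wv)-\Pi.
\end{equation}

Let $\II f(t)=\int_0^te^{(t-s)\Delta_h}f(s)\,ds$ and $\Omega(t,x)=(t/2,t)\times\{y:|y-x|<\sqrt t\}$. We use two local averages:
\begin{align*}
[f](t,x)&=\sup_z\Big(t^{-2}\iint_{\Omega(t,x)}\sup_{|z'-z|\le\sqrt t}|f(s,y,z')|^{12}\,dy\,ds\Big)^{1/12},\\
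\{f\}(t,x)&=\sup_z\Big(t^{-2}\iint_{\Omega(t,x)}|f(s,y,z)|^{12}\,dy\,ds\Big)^{1/12}.
\end{align*}
Clearly $\{f\}\le[f]$. The following lemma is the main estimate.

\begin{lemma}\label{key}
For $f=u^iu^j$ we have
\[
[\nabla_h^2\II\RR f]+\{\nabla_h^2\II f\}\lesssim Q/\sqrt t.
\]
\end{lemma}

\begin{proof}
By scaling and translation, take $t=1$, $x=0$, and $z=0$ in the outer supremum. Put $m^2=Q(1,0)\lesssim1$, and let $O_r$ be the ball of radius $r$ about the origin of $\R^3$. By \eqref{boot}, \eqref{W1} and \eqref{harnack}, for $1/16\le s\le1$ we have
\[
|u(s)|\lesssim m\ \text{ on }O_{10},\qquad\big(P_1*u^*(s)^2\big)(0)\lesssim m^2.
\]

$\bullet$ {\bf Local energy.} The pressure generated by $1_{O_{10}}u\otimes u$ has $L^2$ norm $\lesssim m^2$. On $O_5$, the gradient of the remaining pressure is
\[
\lesssim\iint\frac{|u(s,y,z)|^2}{(1+|y|+|z|)^4}\,dy\,dz\lesssim\big(P_1*u^*(s)^2\big)(0)\lesssim m^2.
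\]
So $\|\pi(s)-c(s)\|_{L^2(O_5)}\lesssim m^2$ for suitable constants $c(s)$. We multiply the identity
\[
(\partial_t-\Delta_h)\tfrac{|u|^2}2+|\nabla_hu|^2+\dv\Big(\big(\tfrac{|u|^2}2+\pi-c\big)u\Big)=0
\]
by a cutoff supported in $(1/16,1]\times O_5$ and integrate. This gives
\[
\|\nabla_hu\|_{L^2((1/8,1)\times O_4)}\lesssim m.
\]
Let $\chi$ be a smooth cutoff supported in $(1/8,1]\times O_4$ and equal to $1$ on $[1/4,1]\times O_3$. Then $g=\chi f$ satisfies, on $(0,1)\times\R^3$,
\begin{equation}\label{g}
\|g\|_{L^\infty}+\|g\|_{L^2}+\|\nabla_hg\|_{L^2}\lesssim m^2.
\end{equation}

$\bullet$ {\bf The far part.} The support of $f-g$ is at a positive distance from $\Omega(1,0)\times[-1,1]$. On the latter set, Lemma \ref{kernel}, the Gaussian bounds and \eqref{W2} give
\[
|\nabla_h^2\II\RR(f-g)|+|\nabla_h^2\II(f-g)|\lesssim\int_0^1\!\!\int\frac{u^*(s,y)^2}{(1+|y|)^4}\,dy\,ds\lesssim K^2\varepsilon m^2\le m^2.
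\]

$\bullet$ {\bf The near part.} In the plane $z=0$, maximal $L^{12}$ regularity for the two-dimensional heat equation bounds $\nabla_h^2\II g$ by $Cm^2$ in $L^{12}_{t,x}$. This proves the estimate of $\{\nabla_h^2\II f\}$.

Next let $N=2^k$. Interpolating the bounds in \eqref{g},
\[
\|\dot\Delta_k^hg\|_{L^{12}}\le\|\dot\Delta_k^hg\|_{L^\infty}^{5/6}\|\dot\Delta_k^hg\|_{L^2}^{1/6}\lesssim m^2\min(1,N^{-1/6}).
\]
The function \eqref{k2} has norm $\lesssim N^{1/12}$ in $L^1_{\tau,x}L^{12/11}_z$. Write $\dot\Delta_k^h=\sum_{|k'-k|\le1}\dot\Delta_{k'}^h\dot\Delta_k^h$. H\"older's inequality in $z$ and Young's inequality in $(t,x)$ then give
\[
\|\nabla_h^2\II\RR\dot\Delta_k^hg\|_{L^{12}_{t,x}L^\infty_z}\lesssim m^2\min(N^{1/12},N^{-1/12}).
\]
Summing over $k\in\mathbb Z$ completes the proof.
\end{proof}

We define the corrector $\phi$ and the nonlinear part $\widetilde w$ of the vertical velocity by
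\[
\phi=-\II\nabla_h\pi,\qquad\widetilde w=w-e^{t\Delta_h}w(0).
\]

\begin{lemma}\label{corrector}
We have $\phi^*+\widetilde w^*\lesssim Q$ and $[\nabla\phi]\lesssim Q/\sqrt t$.
\end{lemma}

\begin{proof}
By \eqref{p1} and \eqref{p2}, both $\phi$ and $\widetilde w$ are linear combinations of components of $\nabla_h\II(u^iu^j)$ and $\nabla_h\II\RR(u^iu^j)$. Hence \eqref{k1} and \eqref{W3} give
\[
\phi^*+\widetilde w^*\lesssim K^2\int_0^tP_{\sqrt{t-s}}*W(s)^2\frac{ds}{\sqrt{t-s}}\lesssim K^2\varepsilon Q\le Q,
\]
while Lemma \ref{key} gives
\begin{equation}\label{gradw}
\{\nabla_h\widetilde w\}\lesssim Q/\sqrt t.
\end{equation}

Again by \eqref{p1} and \eqref{p2}, each component of $\nabla\pi$ is a combination of components of $\nabla_h\RR(u^iu^j)$, plus a function $F$ with $|F|\le2|u||\nabla_hw|$. By Lemma \ref{key} and \eqref{harnack}, it remains to show that
\begin{equation}\label{IF}
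(\nabla_h\II F)^*\lesssim Q/\sqrt t.
\end{equation}
The operator $\nabla_h\II$ acts in each plane $z=\text{const}$ separately, so we fix $z$. By \eqref{linear},
\[
|F(s)|\lesssim K^2W(s)^2/\sqrt s+F_1(s),\qquad F_1(s)=\sqrt s\,|\nabla_h\widetilde w(s,\cdot,z)|^2.
\]
The first term is handled by \eqref{W3}. By \eqref{gradw}, the $L^6$ average of $F_1$ over any box $\Omega(s,y)$ is $\lesssim Q(s,y)^2/\sqrt s$.

The weight $P_{\sqrt t}(x-\cdot)$ is comparable to a constant on each such box with $s\le t$. Averaging over the boxes and using Fubini's theorem and \eqref{W2}, we find
\[
\int_0^{t/2}|\nabla_hG_{t-s}|*F_1(s)\,ds\lesssim\frac1{\sqrt t}\int_0^tP_{\sqrt t}*Q(s)^2\frac{ds}{\sqrt s}\lesssim\frac{\varepsilon Q(t)}{\sqrt t}.
\]
For $t/2<s<t$, tile $\R^2$ by squares $J$ of side $\sqrt t$ and apply H\"older's inequality on each $(t/2,t)\times J$. We have $\nabla_hG\in L^{6/5}((0,1)\times\R^2)$, and its Gaussian decay beats the polynomial factor in \eqref{harnack}. Therefore
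\[
\int_{t/2}^t|\nabla_hG_{t-s}|*F_1(s)\,ds\lesssim Q(t)^2\lesssim\frac{\varepsilon Q(t)}{\sqrt t}.
\]
This proves \eqref{IF}.
\end{proof}

Let $L=\partial_t+u\cdot\nabla-\Delta_h$ and $h=\sqrt t\,|\nabla\phi|^2$. The next lemma converts the averaged bound on $h$ into a pointwise one.

\begin{lemma}\label{Y}
There is a smooth $Y$ on $(0,T]\times\R^3$ such that
\[
0\le Y\lesssim Q,\qquad LY\ge h-CQ^2/\sqrt t.
\]
\end{lemma}

\begin{proof}
Take a smooth partition of unity $\sum_{j\in\mathbb Z}\theta_j(t)=1$ on $(0,\infty)$, with $\theta_j\ge0$ supported in $(2^j,2^{j+2})$. Let $Y_j\ge0$ be the bounded solution of $LY_j=\theta_jh$ that vanishes for $t\le2^j$. We claim that
\begin{equation}\label{Yj}
Y_j^*(t)\lesssim\sqrt t\,Q(t)^2\qquad\text{for }2^j\le t\le2^{j+3}.
\end{equation}

Fix $(t,x,z)$. Let $\beta$ be a planar Brownian motion and solve
\[
dX_\tau=-v(t-\tau,X_\tau,\zeta_\tau)\,d\tau+\sqrt2\,d\beta_\tau,\qquad d\zeta_\tau=-w(t-\tau,X_\tau,\zeta_\tau)\,d\tau,
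\]
with $(X_0,\zeta_0)=(x,z)$. If $c_0$ is small, \eqref{boot} and \eqref{W1} give $|u|\le t^{-1/2}$ at all times in $[t/8,t]$. Thus $|\zeta_\tau-z|\le\sqrt t$ for $\tau\le7t/8$. With $H(s,y)=\sup_{|z'-z|\le\sqrt t}h(s,y,z')$, It\^o's formula yields
\[
Y_j(t,x,z)\le\mathbb E\int_0^{7t/8}H(t-\tau,X_\tau)\,d\tau.
\]
By Girsanov's theorem, $(X-x)/\sqrt2$ is a Brownian motion under an equivalent probability. The density of the original probability has bounded second moment, because the drift is at most $t^{-1/2}$. By the Cauchy--Schwarz inequality,
\[
Y_j(t,x,z)^2\lesssim t\int_{t/8}^t\big(G_{t-s}*H(s)^2\big)(x)\,ds.
\]
Let $J$ be a square of side $\sqrt t$ and center $y$. By Lemma \ref{corrector} and a covering by boundedly many boxes, the $L^3$ average of $H^2$ over $(t/8,t)\times J$ is $\lesssim Q(t,y)^4/t$. Since $G\in L^{3/2}((0,1)\times\R^2)$, H\"older's inequality and \eqref{harnack} give $Y_j(t,x,z)^2\lesssim t\,Q(t,x)^4$. This is \eqref{Yj}.

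Now choose smooth $0\le\omega_j(t)\le1$, equal to $1$ for $t\le2^{j+2}$ and to $0$ for $t\ge2^{j+3}$, with $|\omega_j'|\lesssim2^{-j}$. Set $Y=\sum_j\omega_jY_j$. At each time at most three terms are nonzero, and $LY=h+\sum_j\omega_j'Y_j$. The lemma follows from \eqref{Yj} and $\sqrt t\,Q\lesssim1$.
\end{proof}

\begin{lemma}\label{improve}
If $c_0$ is small enough, \eqref{boot} implies that $u^*\le C_*W$ on $(0,T]\times\R^2$, with an absolute constant $C_*$.
\end{lemma}

\begin{proof}
For $w$ this follows from \eqref{linear} and Lemma \ref{corrector}. Let $a^h$ and $b^h$ be the horizontal parts of $a$ and $b$, and put
\[
V=v-e^{t\Delta_h}b^h-\phi.
\]
It suffices to show that $|V|\lesssim Q$. We have $V(0)=a^h$ and $LV=-u\cdot\nabla(e^{t\Delta_h}b^h+\phi)$, so
\[
|LV|\le2K^2W^2/\sqrt t+h.
\]

For $\Lambda\ge1$ consider the function of $(t,x)$ given by
\[
S=e^{t\Delta_h}a^*+\Lambda K^2\,\II\big(W^2/\sqrt t\,\big).
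\]
If $\Lambda c_0\le1$, then \eqref{hyp} and \eqref{W3} give $S+\sqrt t\,|\nabla_hS|\lesssim Q$, with a constant independent of $\Lambda$. For $t>0$ the function $W$ is locally Lipschitz, so $S$ is a classical solution of its heat equation. Since $S$ does not depend on $z$,
\[
L(S+Y)=\frac{\Lambda K^2W^2}{\sqrt t}+v\cdot\nabla_hS+LY\ge(\Lambda K^2-CK-C)\frac{W^2}{\sqrt t}+h.
\]
We fix $\Lambda=2+2C$ and require $c_0\le1/\Lambda$. Then $L(S+Y-e\cdot V)\ge0$ for every unit vector $e\in\R^2$.

The function $a^*$ is bounded and Lipschitz. Hence $S+Y-e\cdot V\ge-o(1)$ uniformly in space as $t\to0$. Apply the maximum principle for bounded functions on $[t_1,T]\times\R^3$ and let $t_1\to0$. This gives $|V|\le S+Y\lesssim Q$.
\end{proof}

\begin{proposition}\label{apriori}
There is $\varepsilon_0>0$ such that if \eqref{hyp} holds with $\varepsilon\le\varepsilon_0$, then $T^*>\varepsilon^2/\delta^2$ and
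\[
u^*(t)\lesssim W(t)\lesssim\varepsilon/\sqrt t\qquad\text{for }0<t\le\varepsilon^2/\delta^2.
\]
\end{proposition}

\begin{proof}
For small $t$ we have $|u-e^{t\Delta_h}u_0|\le\delta\le W$. By \eqref{linear}, after enlarging the absolute constant $C_*$, we have $u^*\le C_*W$ for small $t$. Take $K=2C_*$ and $\varepsilon_0=c_0/K^2$.

For $t>0$, both $u(t)$ and $W(t)$ are continuous in the supremum norm, and $W\ge\delta$. So $\sup_xu^*/W$ is continuous in $t$. By Lemma \ref{improve}, it cannot reach $K$ at a time $t<T^*$ with $t\le\varepsilon^2/\delta^2$. We conclude by \eqref{W1} and Lemma \ref{cont}.
\end{proof}

The choice $a=u_0$, $b=0$, $\mu=0$, $\delta=\|u_0\|_{L^\infty}$ gives a bound that we need in the next section:
\begin{equation}\label{life}
T^*>\varepsilon_0^2\,\|u_0\|_{L^\infty}^{-2}\qquad\text{for nonzero }u_0\in H^\infty.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
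Let $\eta_0=\varepsilon_0/2$ and $\|u_0\|_{\ZZ}<\eta<\eta_0$. Choose $u_0=a+b$ with $\|a^*\|_{\CC}\le\eta$ and $\|\nu_b\|_{\CC}\le\eta^2$. Convolve with product mollifiers $\rho_n(x)\widetilde\rho_n(z)$ to get $u_{0,n}=a_n+b_n\in H^\infty$. Since $a^*$ is uniformly locally integrable, $a_n$ and $b_n$ are bounded with all their derivatives. Moreover,
\[
a_n^*\le\rho_n*a^*,\qquad\nu_{b_n}\le\rho_n*\nu_b,
\]
and convolution with $\rho_n$ does not increase $\|\cdot\|_{\CC}$.

Thus \eqref{hyp} holds for $u_{0,n}$ with $\varepsilon=2\eta$, $\mu=a_n^*+\nu_{b_n}/\varepsilon$ and every $\delta>0$. Letting $\delta\to0$ in Proposition \ref{apriori}, we see that the corresponding solutions $u_n$ are global and satisfy $\sqrt t\,\|u_n(t)\|_{L^\infty}\lesssim\eta$.

The local theory bounds $u_n$ in $H^3$ on a time interval independent of $n$. Lemma \ref{cont} extends this bound to every finite interval. By the $L^2$ energy estimate for differences, $u_n$ converges to a global $H^3$ solution with datum $u_0$, and this solution obeys the same $L^\infty$ bound. Now let $\eta$ decrease to $\|u_0\|_{\ZZ}$. The last assertion of the theorem is Proposition \ref{emb}.
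\end{proof}

\section{Anisotropic Navier--Stokes equations with oscillating initial data}

Fix a real nonzero $\chi\in\mathcal S(\R^2)$ with spectrum in the unit disc. Fix real, odd, linearly independent $f,g\in\mathcal S(\R)$ with spectrum in $\{1/16\le|\zeta|\le1/8\}$. Constants in this section may depend on $\chi,f,g$. For $0<\alpha\le1$ and $R\ge10$ define
\[
u_0^{\alpha,R}=(\partial_z\psi,\,0,\,-\partial_1\psi),\qquad\psi=\alpha\,\chi(x/R)\big(f(z)\cos x_1+g(z)\sin x_1\big).
\]
This field is divergence free, and its horizontal spectrum lies within $1/R$ of $(\pm1,0)$. The second sum in the $\BB_p$ norm therefore vanishes, and the first has boundedly many terms. Also $B_{u_0^{\alpha,R}}\lesssim\alpha e^{-t/2}$. Hence
\begin{equation}\label{size}
\|u_0^{\alpha,R}\|_{\BB_p}\lesssim\alpha R^{2/p},\qquad\|u_0^{\alpha,R}\|_{KT}\lesssim\alpha,\qquad\|u_0^{\alpha,R}\|_{\ZZ}\lesssim\alpha R^{1/2}.
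\end{equation}
So Theorem \ref{T1} applies when $\alpha^2R$ is small. The main result of this section describes the opposite case.

\begin{theorem}\label{osc}
There is $c>0$ with the following property. For each $M\ge1$ there is $\kappa_M$ such that if $\alpha\le1/\kappa_M$ and $\alpha^2R\ge\kappa_M$, then the solution with datum $u_0^{\alpha,R}$ has $T^*>1$ and
\[
\|u(1)\|_{\BB_p}\ge c\,\alpha^2R\quad(2\le p\le\infty),\qquad\sup_{0<t<T^*}\sqrt t\,\|u(t)\|_{L^\infty}\ge c\sqrt M.
\]
\end{theorem}

\begin{proof}
Write $u_0=u_0^{\alpha,R}$ and $\kappa=\alpha^2R\ge1$. By \eqref{life}, $T^*>1$ when $\alpha$ is small. With $\mathbb P$ the Leray projector, set
\[
u_I=e^{t\Delta_h}u_0,\quad\sigma=\II(u_I\otimes u_I),\quad u_{II}=-\mathbb P\dv\sigma,\quad U=u-u_I-u_{II}.
\]
The horizontal components of $u_0$ are even in $z$ and its vertical component is odd. The same holds for $u_I$, for $u_{II}$ and, by uniqueness, for $u$.

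$\bullet$ {\bf The first two iterates.} Both have spectrum in a fixed ball, so the bounds below also hold for their derivatives. We have
\[
\|\widehat{u_I}\|_{L^1}+R^{-1}\|u_I\|_{L^2}+\sup_{x,z}(1+|z|)|u_I|\lesssim\alpha e^{-t/2}.
\]
The horizontal spectrum of $u_I\otimes u_I$ lies within $2/R$ of $(0,0)$ or of $(\pm2,0)$. With $\xi$ the horizontal frequency and $\gamma(t)=e^{-t/2}+1/R$, it follows that
\begin{gather*}
\|\widehat\sigma\|_{L^1}+R^{-1}\|\sigma\|_{L^2}+\sup_{x,z}(1+|z|)|\partial_z^2\sigma|\lesssim\alpha^2,\\
\big\||\xi|\widehat\sigma\big\|_{L^1}+R^{-1}\big\||\xi|\widehat\sigma\big\|_{L^2}\lesssim\alpha^2\gamma.
\end{gather*}
The symbol of $\mathbb P$ at $(\xi,\zeta)$ differs from the projection onto the horizontal plane by $O(|\xi|/|(\xi,\zeta)|)$. Therefore
\begin{equation}\label{second}
u_{II}=-(\partial_z\sigma^{13},\partial_z\sigma^{23},0)+r,\qquad|\widehat r|\lesssim|\xi||\widehat\sigma|.
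\end{equation}
In particular $r$, $u_{II}^3$ and $\nabla_hu_{II}$ are $O(\alpha^2\gamma)$ in $W^{1,\infty}$ and $O(\alpha^2R\gamma)$ in $H^1$.

$\bullet$ {\bf The remainder.} We have $U(0)=0$ and, for some pressure $q$,
\[
\partial_tU+u\cdot\nabla U-\Delta_hU+\nabla q=-U\cdot\nabla(u_I+u_{II})-F,
\]
where $F=u_I\cdot\nabla u_{II}+u_{II}\cdot\nabla u_I+u_{II}\cdot\nabla u_{II}$. Every term of $u_{II}\cdot\nabla u_{II}$ contains $\nabla_hu_{II}$ or $u_{II}^3$, so
\[
\|F\|_{L^2}\lesssim\alpha^3Re^{-t/2}+\alpha^4R\gamma\lesssim\alpha^3Re^{-t/2}+\alpha^4.
\]
By \eqref{second} and $\alpha^2/R\le\alpha^4$,
\[
\Big|\int\big(U\cdot\nabla(u_I+u_{II})\big)\cdot U\Big|\lesssim(\alpha e^{-t/2}+\alpha^4)\|U\|_{L^2}^2+\alpha^2\int\frac{|U^3||U|}{1+|z|}.
\]
Since $U^3$ is odd in $z$, Hardy's inequality and $\dv U=0$ give
\[
\|U^3/z\|_{L^2}\le2\|\partial_zU^3\|_{L^2}\lesssim\|\nabla_hU\|_{L^2}.
\]
The dissipation therefore absorbs the last term, at the cost of $C\alpha^4\|U\|_{L^2}^2$. By Gronwall's lemma,
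\begin{equation}\label{rem}
\|U(t)\|_{L^2}\le C_M(\alpha^3R+1)\qquad\text{for }t\le M\alpha^{-4},\ t<T^*.
\end{equation}

$\bullet$ {\bf The shear layer.} The functions $f$ and $g$ are analytic and independent, so their Wronskian is a nonzero Schwartz function. Hence its derivative $k=fg''-f''g$ is nonzero. Fix $\ell$ with $\dot\Delta_\ell^zk\ne0$, and let
\[
\Phi(x,z)=\chi(x/R)^2\,(\dot\Delta_\ell^z)^2k(z).
\]
Then $\|\Phi\|_{L^1}\simeq R^2$ and $\|\Phi\|_{L^2}\simeq R$, and the horizontal spectrum of $\Phi$ lies in $|\xi|\le2/R$. Thus $\langle u_I^1,\Phi\rangle=0$, and \eqref{second} gives
\[
\langle u_{II}^1(t),\Phi\rangle=-\int_0^t\big\langle\partial_z(u_I^1u_I^3)(s),e^{(t-s)\Delta_h}\Phi\big\rangle\,ds+O(\alpha^2R).
\]
For $0\le s\le t\le M\alpha^{-4}$, Plancherel's theorem shows that
\[
\|e^{(t-s)\Delta_h}\Phi-\Phi\|_{L^2}\lesssim M\kappa^{-2}R,\qquad\|u_I(s)-e^{-s}u_0\|_{L^2}\lesssim\alpha e^{-s/2}.
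\]
Furthermore,
\[
u_0^1u_0^3=\tfrac12\alpha^2\chi(x/R)^2(fg'-f'g),
\]
up to an error $O(\alpha^2)$ in $H^1$ and terms with horizontal spectrum near $(\pm2,0)$, which do not contribute. Consequently,
\[
\langle u_{II}^1(t),\Phi\rangle=-\alpha^2R^2\Big(\frac{1-e^{-2t}}4\|\chi\|_{L^4}^4\|\dot\Delta_\ell^zk\|_{L^2}^2+O(R^{-1}+M\kappa^{-2})\Big).
\]
On the other hand, \eqref{rem} gives $|\langle U^1,\Phi\rangle|\lesssim C_M(\alpha+\kappa^{-1})\alpha^2R^2$. If $\kappa_M$ is large enough, we obtain
\begin{equation}\label{lower}
|\langle u^1(t),\Phi\rangle|\ge c_1\alpha^2R^2\qquad\text{for }1\le t\le M\alpha^{-4},\ t<T^*,
\end{equation}
with $c_1>0$ independent of $M$.

$\bullet$ {\bf Conclusion.} For large $R$ we have $\dot S^h_{\ell-1}\Phi=\Phi$. Hence
\[
|\langle u^1(1),\Phi\rangle|\lesssim R\,\|\dot S_{\ell-1}^h\dot\Delta_\ell^zu(1)\|_{L^2}\lesssim R\,\|u(1)\|_{\BB_p},
\]
and \eqref{lower} proves the first assertion. If $T^*>M\alpha^{-4}$, then \eqref{lower} gives $\|u(t)\|_{L^\infty}\gtrsim\alpha^2$ at $t=M\alpha^{-4}$, which proves the second. Otherwise $T^*$ is finite, and the supremum in the second assertion is infinite by Lemma \ref{cont}.
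\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Choose $M$ with $c\sqrt M\ge1/\eta$, and then $\kappa\ge\kappa_M$ with $c\kappa\ge1/\eta$. Put $\alpha=(\kappa/R)^{1/2}$. By \eqref{size},
\[
\|u_0^{\alpha,R}\|_{\BB_p}+\|u_0^{\alpha,R}\|_{KT}\lesssim\kappa^{1/2}R^{2/p-1/2}.
\]
As $p>4$, this tends to zero when $R\to\infty$. For large $R$, Theorem \ref{osc} gives both lower bounds, with $t_0=1$. Rescaling by a large power of $2$ makes $t_0<\eta$ and changes none of the norms.
\end{proof}

We end by showing that, on this family, the norm of $\ZZ$ cannot be weakened.

\begin{corollary}\label{sharp}
Let $\|\cdot\|_X$ be a norm on divergence free Schwartz fields. Suppose there are $\eta,C>0$ such that $\|u_0\|_X\le\eta$ implies $\sqrt t\,\|u(t)\|_{L^\infty}\le C$ for all $t<T^*$. Then
\[
\|u_0^{\alpha,R}\|_X\gtrsim\alpha R^{1/2}\gtrsim\|u_0^{\alpha,R}\|_{\ZZ}
\]
for all $\alpha$ and all sufficiently large $R$, with constants independent of $\alpha$ and $R$.
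\end{corollary}

\begin{proof}
Take $M$ with $c\sqrt M>C$, and let $\alpha=(\kappa_M/R)^{1/2}$. For large $R$, Theorem \ref{osc} forces $\|u_0^{\alpha,R}\|_X>\eta$. Since $u_0^{\alpha,R}$ is linear in $\alpha$, the first inequality follows for every $\alpha$. The second is \eqref{size}.
\end{proof}

\end{document}
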